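# A short proof of the Koteljanskii inequality for permanents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sra proved that the principal permanents of a symmetrizable inverse $M$-matrix are log-supermodular, using Ginibre's inequalities, multivariate total positivity and the FKG inequality. We give a direct proof that needs none of these results. Two copies of a complex Gaussian vector are written as one family of real $2\times2$ matrices, and the singular value decomposition reduces the inequality to a sum of squares. The proof also determines all cases of equality.

## 1. Introduction

A real $n\times n$ matrix $A$ is an *inverse $M$-matrix* if it is entrywise nonnegative and invertible, and the off-diagonal entries of $A^{-1}$ are nonpositive. It is *symmetrizable* if $DAD^{-1}$ is symmetric for some positive diagonal matrix $D$. For $S\subseteq[n]$, let $A_S$ be the principal submatrix indexed by $S$, with $\operatorname{per}(A_\varnothing)=1$.

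**Theorem 1** (Sra [8]). *If $A$ is a symmetrizable inverse $M$-matrix, then for all $S,T\subseteq[n]$,*

$$
\operatorname{per}(A_{S\cup T})\operatorname{per}(A_{S\cap T})\ \ge\ \operatorname{per}(A_S)\operatorname{per}(A_T). \tag{1}
$$

**Previous work.** For disjoint $S$ and $T$, Lieb [6] proved (1) for all positive semidefinite matrices. Sra [8] proved Theorem 1. He also showed that (1) can fail for positive semidefinite matrices and for non-symmetrizable inverse $M$-matrices.

To my knowledge, Sra's is the only earlier proof of Theorem 1. It reduces to symmetric $A$, writes $\operatorname{per}(A_S)=\mathbb E\prod_{k\in S}|z_k|^2$ for a complex Gaussian vector $z$, and then proceeds as follows.

1. It integrates out the phases, which expresses the density of $(|z_k|^2)_k$ through the partition function of a plane rotator model.
2. It proves Ginibre's two inequalities [3] for that model, one by Fourier expansion and one by duplicating the angles.
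3. It differentiates the log-density twice and applies the Hessian criterion for multivariate total positivity (MTP$_2$).
4. It tilts the density and applies, with a truncation argument, the FKG inequality [2] in Karlin and Rinott's version for MTP$_2$ densities [5].

**What is new.** We keep the routine reduction to Gaussian moments and replace all four steps by one elementary lemma. The key observation is that a pair $(z,w)\in\mathbb C^2$ can be viewed as a real $2\times2$ matrix with determinant $|z|^2-|w|^2$, whose singular values determine $|z|^2+|w|^2$ and $|z|^2|w|^2$. No correlation inequality is quoted. Beyond basic linear algebra and integration, the only tool is Wick's formula for Gaussian moments.

Sections 2 and 3 contain the complete proof of Theorem 1. In Section 4 we inspect a single square from that proof and obtain the following addition, which is not in [8].

**Theorem 2.** *In Theorem 1, equality holds if and only if $A_{ij}=0$ for all $i\in S\setminus T$ and $j\in T\setminus S$.*

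**Credit.** The use of Gaussian moments for this problem follows [8]. Taking two independent copies, passing to sums and differences, and expanding into squares are classical devices from Ginibre's paper [3]. See also Dunlop [1] for duplication arguments with vector spins. The remark at the end of Section 3 explains the connection.

## 2. A lemma on $2\times2$ matrices

For real $2\times2$ matrices write $\langle B,C\rangle=\operatorname{tr}(B^{\mathsf T}C)$ and $\|B\|^2=\langle B,B\rangle$. Given a tuple $P=(P_1,\dots,P_n)$ of such matrices and $U,V\in O(2)^n$, put

$$
UPV^{\mathsf T}=(U_1P_1V_1^{\mathsf T},\dots,U_nP_nV_n^{\mathsf T}).
$$

Call a function $F$ *invariant* if $F(UPV^{\mathsf T})=F(P)$ for all $U,V,P$. For example, $\|P_k\|^2$ and $(\det P_k)^2$ are invariant.

We write $dU$ for the Haar probability measure on $O(2)^n$. Under it the $U_k$ are independent, and each is a uniformly random rotation, multiplied by $\operatorname{diag}(1,-1)$ with probability $1/2$.

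**Lemma.** *Let $M$ be a real symmetric positive definite matrix with $M_{kl}\le0$ for $k\ne l$. Let the random tuple $P$ have density proportional to*

$$
\exp\Big(-\tfrac12\sum_{k,l}M_{kl}\langle P_k,P_l\rangle\Big). \tag{2}
$$

*Then for every invariant polynomial $F\ge0$ and every $K\subseteq[n]$,*

$$
\mathbb E\Big[F(P)\prod_{k\in K}\det P_k\Big]\ge0 .
$$

*Proof.* Put $g(P)=\prod_{k\in K}\det P_k$ and $H(P)=\sum_{k<l}|M_{kl}|\,\langle P_k,P_l\rangle$. Up to a positive constant, the expectation is

$$
\int F(P)\,e^{-\frac12\sum_kM_{kk}\|P_k\|^2}\cdot g(P)\,e^{H(P)}\,dP .
$$

The factor before the dot is nonnegative and invariant, and each map $P\mapsto UPV^{\mathsf T}$ preserves Lebesgue measure. The integral converges absolutely, so by Fubini's theorem we may replace $g(P)e^{H(P)}$ by its average

$$
G(P)=\iint g(UPV^{\mathsf T})\,e^{H(UPV^{\mathsf T})}\,dU\,dV .
$$

It suffices to show that $G\ge0$.

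Since $G$ is invariant, the singular value decomposition lets us assume that $P_k=\operatorname{diag}(\sigma_{k1},\sigma_{k2})$ with all $\sigma_{ka}\ge0$. In particular $g(P)\ge0$. Let $u_{ka}$ and $v_{ka}$ be the $a$-th columns of $U_k$ and $V_k$. Then $U_kP_kV_k^{\mathsf T}=\sum_a\sigma_{ka}u_{ka}v_{ka}^{\mathsf T}$, and so

$$
H(UPV^{\mathsf T})=\sum_{k<l}\sum_{a,b=1}^2|M_{kl}|\,\sigma_{ka}\sigma_{lb}\,(u_{ka}\cdot u_{lb})(v_{ka}\cdot v_{lb})
=\sum_\alpha\varphi_\alpha(U)\varphi_\alpha(V),
$$

where $\alpha=(k,l,a,b)$ and $\varphi_\alpha(U)=\sqrt{|M_{kl}|\sigma_{ka}\sigma_{lb}}\;u_{ka}\cdot u_{lb}$. Also $g(UPV^{\mathsf T})=g(P)g(U)g(V)$. Expanding the exponential, whose series converges uniformly in $U$ and $V$, gives

$$
G(P)=g(P)\sum_{N\ge0}\frac1{N!}\sum_{\alpha_1,\dots,\alpha_N}
\Big(\int g(U)\,\varphi_{\alpha_1}(U)\cdots\varphi_{\alpha_N}(U)\,dU\Big)^2\ \ge\ 0. \tag{3}
$$

This proves the lemma. ∎

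## 3. Proof of Theorem 1

**Reduction to Gaussian moments.** A positive diagonal similarity preserves the signs of the entries of $A$ and $A^{-1}$, and it preserves each term of each principal permanent. So we may assume that $A$ is symmetric.

Then $M=A^{-1}$ is positive definite. Indeed, let $\lambda$ be its least eigenvalue, the minimum of $x^{\mathsf T}Mx$ over unit vectors. Replacing the entries of $x$ by their absolute values does not increase $x^{\mathsf T}Mx$, so there is a minimizer $x\ge0$. It satisfies $x=\lambda Ax$, and $Ax\ge0$ forces $\lambda>0$.

Let $p,q,r,s\in\mathbb R^n$ be independent centered Gaussian vectors with covariance $A/2$. Each has density proportional to $e^{-x^{\mathsf T}Mx}$. Put

$$
X_k=p_k^2+q_k^2,\qquad Y_k=r_k^2+s_k^2,
$$

so that $Y$ is an independent copy of $X$. For any vector $x$ and $L\subseteq[n]$, write $x^L=\prod_{k\in L}x_k$.

Wick's formula [4, 7] says that the expectation of a product of centered jointly Gaussian variables is the sum, over all pairings of the factors, of the product of the expectations of the pairs. For $z=p+\mathrm iq$ we have $X_k=z_k\bar z_k$, $\ \mathbb E z_k\bar z_l=A_{kl}$ and $\mathbb E z_kz_l=0$. Hence

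$$
\mathbb E\,X^L=\mathbb E\,Y^L=\operatorname{per}(A_L).
$$

Let $R=S\cap T$, $I=S\setminus T$ and $J=T\setminus S$. By independence, the left side of (1) minus the right side is

$$
\Delta=\mathbb E\big[X^{S\cup T}Y^{R}-X^SY^T\big]=\mathbb E\big[X^RY^R\,X^I\,(X^J-Y^J)\big].
$$

**Passing to matrices.** Define

$$
P_k=\begin{pmatrix}p_k+r_k&s_k-q_k\\ s_k+q_k&p_k-r_k\end{pmatrix}.
$$

This is an invertible linear change of variables, and

$$
\langle P_k,P_l\rangle=2(p_kp_l+q_kq_l+r_kr_l+s_ks_l),\qquad \det P_k=X_k-Y_k .
$$

The first identity shows that $P$ has density proportional to (2). With $t_k=\frac14\|P_k\|^2$ and $d_k=\frac12\det P_k$, the two identities give

$$
X_k=t_k+d_k,\qquad Y_k=t_k-d_k .
$$

Expand $X^I(X^J-Y^J)$ in these variables. In $X^J-Y^J$, the terms of even degree in $d$ cancel and the terms of odd degree double. Therefore

$$
\Delta=2\sum_{\substack{K\subseteq I\cup J\\ |K\cap J|\text{ odd}}}
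\mathbb E\big[X^RY^R\,t^{(I\cup J)\setminus K}\cdot d^K\big]. \tag{4}
$$

Each $t_k$ and each $X_kY_k=t_k^2-d_k^2$ is a nonnegative invariant polynomial in $P$. By the Lemma, every term of (4) is nonnegative. ∎

**Remark.** Let $z=p+\mathrm iq$ and $w=r+\mathrm is$. Then $P_k$ is the matrix of the real-linear map $\xi\mapsto z_k\xi+w_k\bar\xi$ on $\mathbb C$. If $U_k$ and $V_k$ are rotations by angles $\theta$ and $\phi$, they shift the phases of $z_k$ and $w_k$ by $\theta-\phi$ and $\theta+\phi$. This is Ginibre's substitution. Right multiplication by $\operatorname{diag}(1,-1)$ exchanges $z_k$ and $w_k$. A single average over the full orthogonal group thus treats the phases and the moduli together, which is why no FKG argument for the moduli is needed.

## 4. Equality: proof of Theorem 2

Diagonal similarity preserves zero entries, so we again assume that $A$ is symmetric and keep the notation of Section 3. Let $\Gamma$ be the graph on $[n]$ in which $k\neq l$ are adjacent when $M_{kl}<0$.

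First, $A_{ij}>0$ if and only if $i$ and $j$ lie in the same component of $\Gamma$. In one direction, $M$ is block diagonal along the components, and hence so is $A$. In the other, suppose $A_{kj}=0$. Then $k\ne j$, because $A$ is positive definite, and

$$
0=(MA)_{kj}=\sum_{l\ne k}M_{kl}A_{lj}
$$

forces $A_{lj}=0$ for every neighbor $l$ of $k$. Thus $A_{lj}=0$ throughout the component of $k$, which therefore does not contain $j$.

Suppose that no component meets both $I$ and $J$. Then, on each component, one of the two sets cut out by $S$ and $T$ contains the other. Principal permanents factor over components, so equality holds in (1).

Otherwise there is a path $i=k_0,k_1,\dots,k_m=j$ in $\Gamma$ with $i\in I$ and $j\in J$. Consider the term $K=\{i,j\}$ of (4). Its invariant factor is positive almost everywhere. It therefore suffices to show that $G(P)>0$ in (3) when all $\sigma_{ka}>0$.

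Put $W_h=U_{k_{h-1}}^{\mathsf T}U_{k_h}$, so that $g(U)=\det U_i\det U_j=\prod_{h=1}^m\det W_h$. In (3), take $N=2m$, and for each edge of the path take the two indices $\alpha$ with $a=b=1$ and $a=b=2$. The corresponding integrand is a positive multiple of

$$
\prod_{h=1}^m(\det W_h)\,(W_h)_{11}(W_h)_{22}=\prod_{h=1}^m(W_h)_{11}^2,
$$

because $W_{22}=(\det W)\,W_{11}$ for every $W\in O(2)$. This function is continuous and nonnegative, and it equals $1$ when every $U_k$ is the identity. Its integral is therefore positive. Hence $G(P)>0$, and $\Delta>0$. ∎

## References

1. F. Dunlop, Correlation inequalities for multicomponent rotators, *Comm. Math. Phys.* **49** (1976), 247–256.
2. C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, Correlation inequalities on some partially ordered sets, *Comm. Math. Phys.* **22** (1971), 89–103.
3. J. Ginibre, General formulation of Griffiths' inequalities, *Comm. Math. Phys.* **16** (1970), 310–328.
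4. L. Isserlis, On a formula for the product-moment coefficient of any order of a normal frequency distribution in any number of variables, *Biometrika* **12** (1918), 134–139.
5. S. Karlin and Y. Rinott, Classes of orderings of measures and related correlation inequalities. I. Multivariate totally positive distributions, *J. Multivariate Anal.* **10** (1980), 467–498.
6. E. H. Lieb, Proofs of some conjectures on permanents, *J. Math. Mech.* **16** (1966), 127–134.
7. I. S. Reed, On a moment theorem for complex Gaussian processes, *IRE Trans. Inform. Theory* **8** (1962), 194–195.
8. S. Sra, A Koteljanskii inequality for permanents, arXiv:2609.39979 (2026).
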